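\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mW}{\mathcal{W}}
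\newcommand{\tu}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cospan}{\mathrm{Cospan}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Categorical Cells, Homotopy Posets, and\\ the Word Problem for $\infty$-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the word problem for free weak $n$-categories is undecidable for every $n\geq 4$, although by a theorem of Makkai it is decidable for free strict $n$-categories in every dimension. One complex with five cells suffices: the $\infty$-category freely generated by a cup, a cap and a saddle. After one further cell is added, a single homotopy poset, consisting entirely of coherence cells, contains every finitely presented group.

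It follows that the homotopy posets of finite complexes of noninvertible cells cannot be computed, even in the top dimension and however highly connected the complex is. The extension and equivalence problems for such complexes are undecidable, and their cells are not separated by finite or finite dimensional linear representations.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Two kinds of cells}
Gepner and Heine \cite{GH} attach to every $(\infty,\infty)$-category a system of homotopy posets, a Postnikov tower and a filtration by skeleta. Their skeleta are built from cells of two kinds. A \emph{categorical} cell is attached along $\partial\bD^n\to\bD^n$ and contributes a new $n$-morphism. A \emph{homotopical} cell is attached along $\partial\bD^n\to\bD^{n-1}$ and identifies two morphisms which are already present.

Homotopical cells are relations. They bring with them all of classical homotopy theory, and with it all of combinatorial group theory. What is new in the oriented setting are the complexes made of categorical cells alone, which we call \emph{categorical complexes}. These are the free weak higher categories, the homotopy coherent counterparts of computads. They include the orientals, the oriented cubes and the categorical spheres. This paper asks whether their homotopy posets can be computed.

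\subsection{The word problem}
Below the top dimension there is no hope, for a simple reason. Cells of dimension $n+1$ act as rewriting rules on cells of dimension $n$, so that the first homotopy poset of a $2$-dimensional complex can be any finitely presented monoid.

The real question concerns the homotopy posets $\pi_m$ of an $n$-dimensional complex for $m\geq n$. Here no generator can serve as a relation, and two cells agree only if the laws of higher category theory force them to. For $m=n$ this is the \emph{word problem}: decide whether two composites of the generators are equivalent. For $m>n$ it is the \emph{coherence problem}: decide whether a diagram of structural equivalences commutes.

There are reasons for optimism. Makkai \cite{Makkai} solved the word problem for free strict $\omega$-categories. Brown \cite{Brown} showed that the homotopy groups of simply connected finite complexes are computable. The coherence problems for monoidal, braided and symmetric monoidal categories on a set of objects have classical solutions. We show that nothing of this kind survives in dimension four.

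\subsection{Cups, caps and saddles}
The following picture motivates the proof, but is not used in it. In a pointed $\infty$-category, think of a $2$-endomorphism of the base point as a point in the plane, of $3$-cells as tangles, and of $4$-cells as surfaces in $4$-space. A small circle can travel around $k$ vertical strands, and its possible trips form a free group $F_k$ of coherence cells.

Now join two of the strands by a saddle. After the saddle there is a gap between a cap and a cup, and a trip around these two strands can be pulled tight through the gap. Thus a \emph{noninvertible} cell imposes a relation on \emph{invertible} cells. By braiding the strands before joining them we can impose enough relations to reach every finitely presented group. To see that no further relations appear, we evaluate in a higher category of cospans of groups, which records the fundamental group of the complement of the surface.

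\subsection{Main results}
If $X$ is a pointed $\infty$-category, then $\Omega^2X$ is an $\bE_2$-monoidal $\infty$-category. The \emph{saddle complex} $\bX$ is the pointed $\infty$-category freely generated by an object $a$ of $\Omega^2\bX$ and morphisms
\[
u:\tu\to a\ot a,\qquad v:a\ot a\to\tu,\qquad \kappa:\id_{a\ot a}\Rightarrow u\circ v .
\]
It has five cells, of dimensions $0,2,3,3,4$. None of them is required to be invertible and no relations are imposed. We write $F_k$ for the free group of rank $k$.

\begin{theorem}[Theorem \ref{word}]
There are a $4$-morphism $\zeta:f\to g$ of $\bX$, an integer $k$ and a homomorphism $\lambda:F_k\to\pi_0\Aut(f)$ such that
\[
N=\{w\in F_k\mid \zeta\circ\lambda_w\simeq\zeta\}
\]
is a normal subgroup, and $F_k/N$ is a finitely presented group which contains every finitely presented group. In particular, the word problem for $4$-morphisms of $\bX$ is undecidable.
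\end{theorem}

The cells $\lambda_w$ are coherence cells, so the cells $\zeta\circ\lambda_w$ all have the same image in every gaunt $\infty$-category. This is why the theorem is compatible with that of Makkai.

Let $S^4=\bD^4/\partial\bD^4$ be the categorical $4$-sphere. The wedge $\bX\vee S^4$ has no cells of dimension five, so its $5$-morphisms are coherence cells.

\begin{theorem}[Theorem \ref{coherence}]
There is a $4$-morphism $c$ of $\bX\vee S^4$ such that the group $\pi_5(\bX\vee S^4,(c,c))$ contains every finitely presented group. In particular, the coherence problem for $5$-morphisms of $\bX\vee S^4$ is undecidable.
\end{theorem}

In topology, undecidability comes from the fundamental group and disappears under suspension. For homotopy posets it persists.

\begin{corollary}[Corollary \ref{connected}]
For every $m\geq 1$ there is an $(m-1)$-connected categorical complex of dimension $m+4$, with six cells, whose word problem for $(m+4)$-morphisms is undecidable.
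\end{corollary}

Skeletal obstruction theory reduces extension problems to homotopy posets. The obstructions cannot be evaluated, even for a single categorical cell.

\begin{corollary}[Corollary \ref{markov}]
There is a family of $5$-dimensional categorical complexes $\bX_w$, each obtained by attaching one cell to $\bX$ along a map spelled out by a word $w$, such that no algorithm decides whether $\bX_w$ retracts onto $\bX$, and no algorithm decides whether $\bX_w$ is equivalent to $\bX_1$.
\end{corollary}

Finally, the invariants usually supplied by representation theory are incomplete.

\begin{corollary}[Corollary \ref{linear}]
There are inequivalent parallel $4$-morphisms of $\bX$ which become equivalent under every functor to an $\infty$-category whose $4$-morphisms with given boundary form, up to equivalence, a finite set or a finite dimensional vector space with linear composition.
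\end{corollary}

We do not settle the word problem in dimension three, and we do not determine the homotopy posets of $\bX$ completely. All results are stated for homotopy coherent higher categories; we do not discuss their translation into purely algebraic definitions of weak $\omega$-category.

\subsection{Relation to other work}
Homotopy posets and the two kinds of cells are taken from \cite{GH}. For related work on connectivity and completion see Ozornova--Rovelli--Walde \cite{ORW}, and for the stable theory see Heine \cite{Heine} and Gei\ss{} \cite{Geiss}.

The closest earlier results are due to Delpeuch and Vicary. They give an efficient algorithm for the word problem in dimension two \cite{DV1}. They also show that the word problem for braided monoidal categories, and hence in dimension three, is at least as hard as recognizing the unknot, and they conjecture that it is decidable for Gray categories \cite{DV2}. Our example lies one categorical level above theirs. To our knowledge, no free weak higher category with undecidable word problem was known before.

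The ingredients of the proof have classical origins. The geometric picture is that of the $2$-tangles of Baez and Langford \cite{BL}, although we impose none of their relations. Presenting a group by simple closed curves in a punctured disk is familiar from braided surfaces \cite{Kamada} and planar Lefschetz fibrations \cite{GGP}. The link between conjugation relations and second homology appears in work of Simon \cite{Simon}. Undecidability results for high dimensional knots \cite{NW} and for Hurwitz equivalence \cite{LT} also rest on encoding groups in geometric objects. Our detecting model is an instance of the iterated spans of Haugseng \cite{Haugseng}.

\subsection{Notation and terminology}
Following \cite{GH}, an $n$-category is a univalent $(\infty,n)$-category, for $0\leq n\leq\infty$.

\begin{notation}
We use the following notation.
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
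\item $\bD^n$ is the $n$-disk, $\partial\bD^n$ its boundary, and $S$ the categorical suspension, so that $S\bD^n=\bD^{n+1}$.
\item For $Z:\partial\bD^n\to X$, we write $\Mor^n_X(Z)$ for the $\infty$-category of $n$-morphisms with boundary $Z$. Its reflection into posets is the homotopy poset $\pi_n(X,Z)$.
\item $\Fun(X,Y)$ is the internal hom for the cartesian product.
\item $\bE_m(k)$ is the space of $k$ little $m$-disks, and $\Br_k$ is the braid group, the fundamental group of $\bE_2(k)_{h\Sigma_k}$. Loops are composed like morphisms.
\item $F_k$ is the free group on $x_1,\dots,x_k$, and $\ncl{\cdots}$ denotes normal closure.
\end{enumerate}
\end{notation}

\section{Categorical cell complexes}

\subsection{Cells and words}

\begin{definition}
A \emph{finite categorical complex} is an $\infty$-category obtained from $\emptyset$ by finitely many pushouts along functors $\partial\bD^j\to\bD^j$. Its dimension is the largest $j$ which occurs.
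\end{definition}

\begin{remark}\label{top}
The embedding $n\Cat\subset\infty\Cat$ preserves colimits, so a complex $X$ of dimension $n$ is an $n$-category. Hence $\Mor^n_X(Z)$ is a space and $\pi_n(X,Z)$ is its set of components. For $c\in\Mor^n_X(Z)$, the homotopy poset $\pi_{n+1}(X,(c,c))$ is the fundamental group of this space at $c$.
\end{remark}

The next definition frees our results from any choice of syntax.

\begin{definition}\label{undec}
The word problem for $n$-morphisms of $X$ is \emph{undecidable} if there are an $n$-morphism $\zeta:f\to g$ and invertible $n$-morphisms $\lambda_1,\dots,\lambda_k:f\to f$ such that the set of words $w$ in the $\lambda_i^{\pm1}$ with $\zeta\circ w\simeq\zeta$ is not recursive.
\end{definition}

Suppose that a formal language has terms for these finitely many cells and can form their composites. Then Definition \ref{undec} implies that equivalence of its terms is undecidable.

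\subsection{The saddle complex}
For a pointed $\infty$-category $(X,x)$ let $\Omega X=\Mor_X(x,x)$, pointed by the identity. We use the following form of the delooping theorem \cite[\S6.3]{GHa}. The functor $\Omega^m$ lifts to a functor from pointed $\infty$-categories to $\bE_m$-monoidal $\infty$-categories. The lift has a left adjoint $\mathrm{B}^m$, and the unit $\mB\to\Omega^m\mathrm{B}^m\mB$ is an equivalence.

We fix $z\in\bE_2(2)$, given by two disks side by side, and write $a\ot b=z(a,b)$.

\begin{definition}
A \emph{saddle} in an $\bE_2$-monoidal $\infty$-category $\mB$ consists of an object $a$, morphisms $u:\tu\to a\ot a$ and $v:a\ot a\to\tu$, and a $2$-morphism $\kappa:\id_{a\ot a}\Rightarrow u\circ v$.
\end{definition}

\begin{construction}
The sphere $S^2=\bD^2/\partial\bD^2$ has a tautological object $a\in\Omega^2S^2$. A $j$-morphism of $\Omega^2X$ is a $(j+2)$-morphism of $X$. We may therefore attach to $S^2$ two $3$-cells $u:\tu\to a\ot a$ and $v:a\ot a\to\tu$, and then a $4$-cell $\kappa:\id\Rightarrow u\circ v$. The result is the \emph{saddle complex} $\bX$.
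\end{construction}

\begin{remark}\label{univ}
Let $Y$ be a pointed $\infty$-category. By the universal property of the pushouts, every saddle in $\Omega^2Y$ is the image of the tautological saddle under a pointed functor $\bX\to Y$. Together with an object $\tau\in\Omega^4Y$, it determines a pointed functor $\bX\vee S^4\to Y$.
\end{remark}

\section{Monodromy in braided $\infty$-categories}

\subsection{Marked groups}
We begin with a braided monoidal category in the ordinary sense. It will fix our conventions for braids, and later it will detect their action.

\begin{construction}
Let $\mG$ be the category of pairs $(G,g)$, where $G$ is a group and $g\in G$. Its morphisms are the homomorphisms which preserve the marked element. We set
\[
(G,g)\ot(H,h)=(G*H,gh),
\]
with unit the trivial group. Let $c:(G*H,gh)\to(H*G,hg)$ be the homomorphism which is the identity on $G$ and sends $y\in H$ to $g^{-1}yg$.
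\end{construction}

\begin{lemma}\label{marked}
The category $\mG$ is braided monoidal with braiding $c$. It has finite colimits and a final object, and $\ot:\mG\times\mG\to\mG$ preserves pushouts.
\end{lemma}

\begin{proof}
The map $c$ is an isomorphism and sends $gh$ to $hg$. It is natural because morphisms preserve marked elements. One hexagon axiom says that conjugating $H$ by $gg'$ agrees with conjugating it by $g$ and by $g'$ in turn. The other says that conjugating $H*H'$ by $g$ agrees with conjugating both factors by $g$. Both hold.

The category $\mG$ is the category of groups under $\bZ$. So it has finite colimits, the trivial group is final, and pushouts are computed in groups. Free products are coproducts of groups and thus commute with pushouts.
\end{proof}

We regard $\mG$ as an $\bE_2$-monoidal category, so that loops of configurations act through the braiding \cite[Example 5.1.2.4]{HA}.

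\begin{notation}\label{artin}
Let $\ba\in\mG$ be an infinite cyclic group marked by a generator. Let $\bs\in\mG$ be the infinite cyclic group $\langle s\rangle$ marked by the identity. Then $\ba^{\ot k}=(F_k,x_1\cdots x_k)$. The $i$-th generator of $\Br_k$ acts on it by Artin's automorphism
\[
x_i\mapsto x_{i+1},\qquad x_{i+1}\mapsto x_{i+1}^{-1}x_ix_{i+1},
\]
fixing the other generators. For $w\in F_k$ let $\theta_w$ be the automorphism of $F_k*\langle s\rangle$ which fixes $F_k$ and sends $s$ to $w^{-1}sw$. The assignment $w\mapsto\theta_w$ is an injective homomorphism.
\end{notation}

\begin{notation}
For $e\in\bE_2(k)$ let $R_e$ be the homotopy fiber over $e$ of the map $\bE_2(k+1)\to\bE_2(k)$ which forgets the last disk. It is equivalent to a disk with $k$ punctures \cite{FN}. From now on $k\geq2$, and $e=d\circ_1z$ is a row of $k$ disks, where $d\in\bE_2(k-1)$ is a row. The base point $p_0\in R_e$ places the extra disk at the right end of the row.
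\end{notation}

The group $\Br_k$ acts on $R_e$ by monodromy. On $\pi_1(R_e,p_0)\subset\Br_{k+1}$ this is the action of $\Br_k\subset\Br_{k+1}$ by conjugation.

\begin{lemma}\label{identify}
There is an isomorphism $\pi_1(R_e,p_0)\cong F_k$ with the following properties.
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item The loop $w$ acts on $\ba^{\ot k}\ot\bs$ by $\theta_w$.
\item The monodromy action of $\Br_k$ is the action of Notation \ref{artin}.
\item The element $x_1x_2$ is represented by a loop around the first two disks.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\bs$ is marked by the identity, $c:\bs\ot H\to H\ot\bs$ is the plain transposition for every $H\in\mG$. Let $\gamma_i$ be the following loop. The extra disk moves to the left past the disks $k,\dots,i+1$ by the inverses of these crossings, circles the $i$-th disk by the double braiding, and returns along the same path. The loops $\gamma_1,\dots,\gamma_k$ form a basis of the fundamental group of the punctured disk. The double braiding on $(G,g)\ot\bs$ fixes $G$ and sends $s$ to $g^{-1}sg$, so $\gamma_i$ acts by $\theta_{x_i}$. Identifying $\gamma_i$ with $x_i$ gives (1).

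A braid $\beta\in\Br_k$ acts on $F_k*\langle s\rangle$ through $F_k$ and fixes $s$. Hence $\beta\theta_w\beta^{-1}=\theta_{\beta(w)}$, and (2) follows from the injectivity of $\theta$. Finally, the loop which passes the disks $k,\dots,3$ as above and circles the first two disks together acts by the double braiding with $\ba\ot\ba$. This is $\theta_{x_1x_2}$, which proves (3).
\end{proof}

\subsection{Scalars in a punctured disk}
Let $\mB$ be an $\bE_2$-monoidal $\infty$-category, let $j\in\{1,2\}$, and let $\alpha\in\Omega^j\mB$. Thus $\alpha$ is an endomorphism of $\tu$ or of $\id_\tu$.

\begin{construction}\label{scalar}
Let $h\in\bE_2(l)$. It determines a functor $h:\mB^l\to\mB$. A point $p\in R_h$ determines a functor
\[
\mB\to\Fun(\mB^l,\mB),\qquad b\mapsto p(-,\dots,-,b),
\]
together with an identification of its value at $\tu$ with $h$. Applying $\Omega^j$ and evaluating at $\alpha$, we obtain a family of objects $\alpha_p\in\Omega^j(\Fun(\mB^l,\mB),h)$ parametrized by $R_h$. For $b\in\mB^l$ we write $\alpha_p(b)\in\Omega^j(\mB,h(b))$ for the value at $b$. The construction commutes with $\bE_2$-monoidal functors.
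\end{construction}

When $j=2$, composition of $\alpha_p(b)$ with a $1$-morphism means whiskering.

\begin{lemma}\label{natural}
There are the following equivalences, naturally in $p$.
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item For a morphism $f:b\to b'$ of $\mB^l$ we have $h(f)\circ\alpha_p(b)\simeq\alpha_p(b')\circ h(f)$.
\item Let $h_0\in\bE_2(i)$ with $i\geq0$, and let $\bar p$ be the image of $p$ under $R_h\to R_{h\circ_1h_0}$. Then
\[
\alpha_{\bar p}(b_1,b_2,\dots)\simeq\alpha_p(h_0(b_1,\dots,b_i),b_{i+1},\dots).
\]
\item Let $a\in\mB$ and $A=e(a,\dots,a)$. A braid $\beta\in\Br_k$ induces equivalences $\beta_A$ of $A$ and $\beta_R$ of $R_e$, and
\[
\alpha_{\beta_R(p)}(a,\dots,a)\simeq\beta_A\circ\alpha_p(a,\dots,a)\circ\beta_A^{-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Restriction along $f:\bD^1\to\mB^l$ sends $\alpha_p$ to an object of $\Omega^j(\Fun(\bD^1,\mB),h(f))$. The endomorphisms of an arrow $t:y\to y'$ in $\Fun(\bD^1,\mB)$ form the pullback of $\Mor_\mB(y,y)$ and $\Mor_\mB(y',y')$ over $\Mor_\mB(y,y')$, along composition with $t$. This gives the equivalence.

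(2): The structure maps of an algebra over an operad are compatible with operadic composition.

(3): When all $k$ inputs are equal to $a$, Construction \ref{scalar} is defined over $\bE_2(k)_{h\Sigma_k}$. It gives a map of local systems on this space from $h\mapsto R_h$ to the spaces of objects of $\Omega^j(\mB,h(a,\dots,a))$. Such a map commutes with monodromy.
\end{proof}

\subsection{Saddles kill loops}\label{kill}
Fix a saddle $(a,u,v,\kappa)$ in $\mB$. Let $A=e(a,\dots,a)$, and let $\mE=\Mor_\mB(A,A)$. This is a monoidal $\infty$-category under composition. We write $\odot$ for its tensor product and $I=\id_A$ for its unit, and we abbreviate $\alpha_p(a,\dots,a)$ to $\alpha_p$.

\begin{notation}
We have $A\simeq d(a\ot a,a,\dots,a)$. For $\beta\in\Br_k$ we define an object and a morphism of $\mE$ by
\[
T_\beta=\beta_A\circ d(u\circ v,a,\dots,a)\circ\beta_A^{-1},\qquad
\kappa_\beta=\beta_A\circ d(\kappa,a,\dots,a)\circ\beta_A^{-1}:I\to T_\beta .
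\]
\end{notation}

\begin{proposition}\label{dies}
The family $p\mapsto T_\beta\odot\alpha_p$ on $R_e$ sends the loop $\beta(x_1x_2)$ to a nullhomotopic loop.
\end{proposition}

\begin{proof}
By Lemma \ref{natural}(3) and Lemma \ref{identify}(2) we may assume that $\beta=1$. By Lemma \ref{identify}(3), the loop $x_1x_2$ is freely homotopic to the image under $R_d\to R_e$ of a loop $\gamma$ around the first disk of $d$.

Let $d'$ be obtained from $d$ by removing the first disk, which is to say by composing with the nullary operation. For $p\in R_d$ let $\bar p\in R_e$ and $p'\in R_{d'}$ be its images. Parts (2), (1) and (2) of Lemma \ref{natural} give equivalences, natural in $p$,
\begin{align*}
d(v,a,\dots,a)\circ\alpha_{\bar p}
&\simeq d(v,a,\dots,a)\circ\alpha_p(a\ot a,a,\dots,a)\\
&\simeq\alpha_p(\tu,a,\dots,a)\circ d(v,a,\dots,a)\\
&\simeq\alpha_{p'}(a,\dots,a)\circ d(v,a,\dots,a).
\end{align*}
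Composing with $d(u,a,\dots,a)$, we see that the family $p\mapsto T_1\odot\alpha_{\bar p}$ factors through $R_d\to R_{d'}$. This map fills in the first puncture, so it sends $\gamma$ to a nullhomotopic loop.
\end{proof}

\begin{definition}
A \emph{braided presentation} is a list of braids $\beta_1,\dots,\beta_r\in\Br_k$. It presents the group
\[
\Gamma=F_k/N,\qquad N=\ncl{\beta_1(x_1x_2),\dots,\beta_r(x_1x_2)}.
\]
\end{definition}

\begin{construction}\label{cells}
Given a braided presentation, let
\[
T=T_{\beta_1}\odot\cdots\odot T_{\beta_r},\qquad\eta=\kappa_{\beta_1}\odot\cdots\odot\kappa_{\beta_r}:I\to T .
\]
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item Let $\sigma=v\circ u\in\Omega\mB$ and $f=\sigma_{p_0}\in\mE$. The family $p\mapsto\sigma_p$ induces a homomorphism $\lambda:F_k\to\pi_0\Aut(f)$. We set
\[
\zeta=\eta\odot\id_f:f\to T\odot f .
\]
\item Let $\tau\in\Omega^2\mB$, and set $c=\eta\circ\tau_{p_0}:I\to T$. The family $p\mapsto\eta\circ\tau_p$ induces a homomorphism
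\[
\mu:F_k\to\pi_1(\Map_\mE(I,T),c).
\]
\end{enumerate}
\end{construction}

\begin{proposition}\label{sufficient}
If $w\in N$, then $\zeta\circ\lambda_w\simeq\zeta$ and $\mu_w=1$.
\end{proposition}

\begin{proof}
Fix $i$, and write $T_i=T_{\beta_i}$ and $\kappa_i=\kappa_{\beta_i}$. By the interchange law, $\eta\simeq\eta_i\circ\kappa_i$, where $\eta_i:T_i\to T$ is obtained from $\eta$ by replacing the factor $\kappa_i$ with $\id_{T_i}$.

The homomorphism $w\mapsto\id_{T_i}\odot\lambda_w$ kills $\beta_i(x_1x_2)$ by Proposition \ref{dies}. So it kills the normal closure $N_i$ of this element. For $w\in N_i$ the interchange law gives
\[
(\kappa_i\odot\id_f)\circ\lambda_w\simeq(\id_{T_i}\odot\lambda_w)\circ(\kappa_i\odot\id_f)\simeq\kappa_i\odot\id_f .
\]
Composing with $\eta_i\odot\id_f$ shows that $N_i$ stabilizes the class of $\zeta$. The stabilizer is a subgroup, and the $N_i$ generate $N$. This proves the first claim.

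Similarly, there are equivalences
\[
\eta\circ\tau_p\simeq\eta_i\circ\kappa_i\circ\tau_p\simeq\eta_i\circ(\id_{T_i}\odot\tau_p)\circ\kappa_i,
\]
natural in $p$. By Proposition \ref{dies}, $\mu$ kills $\beta_i(x_1x_2)$. As this holds for every $i$, it kills $N$.
\end{proof}

\section{Cospans of groups}

\subsection{Iterated cospans}
Let $\mC$ be a category with finite colimits. Applied to $\mC^{\mathrm{op}}$, the construction of \cite{Haugseng} gives a univalent $3$-category $\Cospan_3(\mC)$ with the following properties.
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item Its objects are those of $\mC$. A morphism $P\to P'$ between objects, or between parallel morphisms, is a cospan $P\to Q\leftarrow P'$ under the common boundary of $P$ and $P'$. We call $Q$ the \emph{apex}.
\item For $j\leq 3$, the space of $j$-morphisms is the groupoid of such diagrams in $\mC$. In particular, parallel morphisms are equivalent if and only if their apexes are isomorphic under the boundary. An isomorphism $\theta:P\to P'$ corresponds to the cospan with legs $\theta$ and $\id_{P'}$.
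\item The apex of a composite is the pushout of the apexes over the apex of the cell along which they are composed.
\end{enumerate}
The construction is defined by diagrams in $\mC$ subject to pushout conditions. It is therefore natural in functors which preserve pushouts, and it commutes with finite products.

By Lemma \ref{marked}, $\Cospan_3(\mG)$ is thus an $\bE_2$-monoidal $3$-category. On the groupoids of diagrams in (2), its $\bE_2$-structure is computed objectwise in $\mG$.

\begin{construction}\label{standard}
Let $Q=F_2/\ncl{x_1x_2}$, marked by the identity. As an object of $\mG$ it is isomorphic to $\bs$, and the quotient map is a morphism $\ba\ot\ba\to Q$. The \emph{standard saddle} in $\Cospan_3(\mG)$ has object $\ba$ and morphisms
\[
u=(\tu\to Q\leftarrow\ba\ot\ba),\qquad v=(\ba\ot\ba\to Q\leftarrow\tu).
\]
The composite $u\circ v$ has apex $Q*Q$. We take for $\kappa$ the cospan $F_2\to Q\leftarrow Q*Q$ given by the quotient map and the fold map. It lies under both copies of $\ba\ot\ba$, so it is a $2$-morphism $\id\Rightarrow u\circ v$.

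The \emph{standard scalar} $\tau\in\Omega^2\Cospan_3(\mG)$ has apex $\bs$, and all other objects of its diagram are trivial.
\end{construction}

\subsection{Detecting monodromy}

\begin{proposition}\label{necessary}
Apply Construction \ref{cells} to the standard saddle and the standard scalar, and let $w\in F_k$. If $\zeta\circ\lambda_w\simeq\zeta$, or if $\mu_w=1$, then $w\in N$.
\end{proposition}

\begin{proof}
The group underlying $A$ is $F_k$. The $2$-morphism $d(\kappa,\ba,\dots,\ba)$ has apex $F_k/\ncl{x_1x_2}$, and both copies of $A$ map to it by the quotient map. Conjugating by $\beta_A$ precomposes both maps with $\beta^{-1}$. So the apex of $\kappa_\beta$ is $F_k/\ncl{\beta(x_1x_2)}$, again receiving the quotient map from both copies of $A$. The product $\odot$ forms pushouts over $A$. Hence the apex of $\eta$ is $\Gamma=F_k/N$.

The apex of $\sigma=v\circ u$ is the pushout of $Q\leftarrow F_2\to Q$, which is $Q\cong\bs$. So $f$ is the cospan
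\[
F_k\longrightarrow F_k*\langle s\rangle\longleftarrow F_k .
\]
Since the $\bE_2$-structure is computed objectwise, Lemma \ref{identify}(1) shows that $\lambda_w$ is given by the automorphism $\theta_w$ of its apex.

The apex of $\zeta=\eta\odot\id_f$ is the pushout of $\Gamma$ and $F_k*\langle s\rangle$ over $F_k$, which is $\Gamma*\langle s\rangle$. Let $q:F_k*\langle s\rangle\to\Gamma*\langle s\rangle$ be the quotient map. The source leg of $\zeta$ is $q$. The apex of $T\odot f$ receives a map from the apex of $f$, and the target leg of $\zeta$ restricts along this map to $q$. In particular the target leg is surjective.

The $2$-morphism $\zeta\circ\lambda_w$ has the same apex and target leg as $\zeta$, and its source leg is $q\theta_w$. An equivalence $\zeta\circ\lambda_w\simeq\zeta$ is an automorphism of $\Gamma*\langle s\rangle$ compatible with both legs. Compatibility with the surjective target leg forces it to be the identity. Therefore $q\theta_w=q$, which says that the image of $w$ in $\Gamma$ commutes with $s$. In a free product this is only possible if that image is trivial. So $w\in N$.

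Likewise, $\tau_{p_0}$ has apex $F_k*\langle s\rangle$, and the loop $w$ acts on it by $\theta_w$. The apex of $c=\eta\circ\tau_{p_0}$ is the pushout with $\Gamma$ over the apex $F_k$ of $I$, which is $\Gamma*\langle s\rangle$. By functoriality of pushouts, $\mu_w$ acts on it by fixing $\Gamma$ and conjugating $s$ by the image of $w$. If $\mu_w=1$, we conclude as before that $w\in N$.
\end{proof}

\begin{theorem}\label{exact}
Let $\mB$ be an $\bE_2$-monoidal $\infty$-category with a saddle. Suppose that some $\bE_2$-monoidal functor $\mB\to\Cospan_3(\mG)$ carries it to the standard saddle. Then the following hold for every braided presentation $\Gamma=F_k/N$.
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item We have $\zeta\circ\lambda_w\simeq\zeta$ in $\mB$ if and only if $w\in N$.
\item If $\tau\in\Omega^2\mB$ is carried to the standard scalar, then $\mu$ induces an embedding of $\Gamma$ into $\pi_1(\Map_\mE(I,T),c)$.
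\end{enumerate}
\end{theorem}

\begin{proof}
One direction of each statement is Proposition \ref{sufficient}. Construction \ref{cells} commutes with $\bE_2$-monoidal functors, so the other direction follows from Proposition \ref{necessary}.
\end{proof}

\begin{remark}\label{applies}
Let $\mW=\mathrm{B}^2\Cospan_3(\mG)$, so that $\Omega^2\mW\simeq\Cospan_3(\mG)$. By Remark \ref{univ}, Construction \ref{standard} gives pointed functors $\bX\to\bX\vee S^4\to\mW$. Hence part (1) of Theorem \ref{exact} applies to $\Omega^2\bX$, and part (2) applies to $\Omega^2(\bX\vee S^4)$.

Part (1) applies equally to $\Omega^2Y$ for every factorization $\bX\to Y\to\mW$. So the undecidability proved below cannot be removed by adding generators or relations which are realized in $\mW$.
\end{remark}

\section{Universality and undecidability}

\subsection{Groups with braided presentations}

\begin{lemma}\label{relators}
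The elements $x_ix_j$ for $i<j$, and $x_ix_lx_jx_l^{-1}$ for $i<l<j$, are of the form $\beta(x_1x_2)$ with $\beta\in\Br_k$.
\end{lemma}

\begin{proof}
Consider the tuple $(\beta(x_1),\dots,\beta(x_k))$. By Notation \ref{artin}, multiplying $\beta$ on the right by a generator or its inverse replaces two adjacent entries $(g,h)$ by $(h,h^{-1}gh)$ or by $(ghg^{-1},g)$. The first move carries an entry to the left without changing it, and does not affect the entries to its right. Starting from $(x_1,\dots,x_k)$, we can therefore reach tuples which begin with $(x_i,x_j)$ or with $(x_i,x_l,x_j)$. In the second case, the other move produces a tuple which begins with $(x_i,x_lx_jx_l^{-1})$.
\end{proof}

\begin{lemma}\label{commutators}
Suppose that a group has a finite presentation in which every relator is a commutator $[w,y]$ of a word $w$ with a generator $y$. Then it has a braided presentation.
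\end{lemma}

\begin{proof}
List the generators as $x_1,\dots,x_m$, with no relators. We append new generators at the end of the list, each together with one defining relator of the kind in Lemma \ref{relators}. Such steps do not change the group.

The relator $x_ix_j$, with $x_j$ new, defines $x_j=x_i^{-1}$. Using it once or twice, we can append a copy of any listed generator or of its inverse. Let $g$ and $h$ be listed generators or their inverses. Append a copy $x_i$ of $g^{-1}$, then a copy $x_l$ of $h^{-1}$, and then a generator $x_j$ with relator $x_ix_lx_jx_l^{-1}$. This defines $x_j=hgh^{-1}$.

By induction on the length of $w$, we can append a generator equal to $wyw^{-1}$, and then a generator $x_j$ equal to its inverse. The relator $yx_j$ is of the allowed kind and imposes $[w,y]=1$. Doing this for each given relator, we obtain a presentation of the group to which Lemma \ref{relators} applies.
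\end{proof}

\begin{proposition}\label{universal}
There is a group with a braided presentation which contains every finitely presented group.
\end{proposition}

\begin{proof}
By Higman's theorem \cite{Higman61}, some finitely presented group contains every finitely presented group. By Baumslag--Dyer--Heller \cite[\S5]{BDH}, every finitely presented group embeds in a finitely presented acyclic group. So there is a finitely presented group $G=F/K$, with $F$ free of finite rank, which contains every finitely presented group and satisfies $H_1(G)=H_2(G)=0$.

Let $\Gamma=F/[F,K]$. The subgroup $[F,K]$ is normally generated by the commutators of the finitely many relators of $G$ with the generators of $F$. By Lemma \ref{commutators}, $\Gamma$ has a braided presentation.

The map $[F,F]/[F,K]\to G$ is surjective because $H_1(G)=0$. By Hopf's formula its kernel $(K\cap[F,F])/[F,K]$ is $H_2(G)=0$. Hence $G$ is isomorphic to a subgroup of $\Gamma$.
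\end{proof}

\begin{notation}\label{fixed}
From now on we fix a braided presentation $\Gamma=F_k/N$ as in Proposition \ref{universal}. By the theorem of Novikov and Boone \cite{Novikov,Boone}, $\Gamma$ has a finitely generated subgroup with unsolvable word problem. Therefore $N\subset F_k$ is not recursive.
\end{notation}

\begin{remark}
For undecidability alone, the two embedding theorems are not needed. Let $G$ be finitely presented with unsolvable word problem, and write $G*\langle t\rangle=F/K$. A word $w$ in the generators of $G$ is trivial in $G$ if and only if $[w,t]$ is trivial in $F/[F,K]$. So the latter group has unsolvable word problem, and Lemma \ref{commutators} applies to it.
\end{remark}

\subsection{The word problem and the coherence problem}

\begin{theorem}\label{word}
The $4$-morphisms $\zeta$ and $\lambda_w$ of $\bX$ satisfy $\zeta\circ\lambda_w\simeq\zeta$ if and only if $w\in N$. In particular, the word problem for $4$-morphisms of $\bX$ is undecidable.
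\end{theorem}

\begin{proof}
The $2$-morphisms of $\Omega^2\bX$ are $4$-morphisms of $\bX$. The first claim is Theorem \ref{exact}(1), which applies by Remark \ref{applies}. The second follows by taking the cells $\lambda_{x_1},\dots,\lambda_{x_k}$ in Definition \ref{undec}, since $N$ is not recursive.
\end{proof}

\begin{theorem}\label{coherence}
The group $\pi_5(\bX\vee S^4,(c,c))$ contains every finitely presented group. The word problem for $5$-morphisms of the $4$-dimensional complex $\bX\vee S^4$ is undecidable.
\end{theorem}

\begin{proof}
By Remark \ref{top}, this group is $\pi_1(\Map_\mE(I,T),c)$. It contains $\Gamma$ by Theorem \ref{exact}(2) and Remark \ref{applies}. For the second claim, take $\id_c$ and the cells $\mu_{x_1},\dots,\mu_{x_k}$ in Definition \ref{undec}.
\end{proof}

\begin{corollary}\label{connected}
For $m\geq1$, the quotient $X_m=S^m(\bX)/\partial\bD^m$ is an $(m-1)$-connected categorical complex of dimension $m+4$ with six cells. Its word problem for $(m+4)$-morphisms is undecidable.
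\end{corollary}

\begin{proof}
The functor $S^m:\infty\Cat\to\infty\Cat_{\partial\bD^m/}$ is left adjoint to $\Mor^m$, and it sends $\partial\bD^j\to\bD^j$ to $\partial\bD^{j+m}\to\bD^{j+m}$. So $X_m$ is obtained from a point by attaching the five cells of $\bX$, with their dimensions raised by $m$.

Pointed functors $X_m\to Y$ correspond to functors $\bX\to\Omega^mY$. Comparing left adjoints, we find that $X_m$ is $\mathrm{B}^m$ of the free $\bE_m$-monoidal $\infty$-category on $\bX$. Hence $X_m$ is $(m-1)$-connected, and
\[
\Omega^mX_m\simeq\coprod_{l\geq0}\bigl(\bE_m(l)\times\bX^l\bigr)_{h\Sigma_l}.
\]
The summand for $l=1$ is $\bX$. So parallel $4$-morphisms of $\bX$ are equivalent if and only if the corresponding $(m+4)$-morphisms of $X_m$ are equivalent. We conclude by Theorem \ref{word}.
\end{proof}

\subsection{Obstructions and equivalences}

\begin{notation}
For $w\in F_k$ let $\bX_w$ be obtained from $\bX$ by attaching one categorical $5$-cell $\omega:\zeta\circ\lambda_w\to\zeta$.
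\end{notation}

\begin{corollary}\label{markov}
The following are equivalent:
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item The word $w$ lies in $N$.
\item The identity of $\bX$ extends to a functor $\bX_w\to\bX$.
\item The $\infty$-categories $\bX_w$ and $\bX_1$ are equivalent.
\end{enumerate}
Consequently, neither (2) nor (3) can be decided by an algorithm.
\end{corollary}

\begin{proof}
An extension as in (2) is a $5$-morphism $\zeta\circ\lambda_w\to\zeta$ in $\bX$. Every $5$-morphism of $\bX$ is invertible, so (1) and (2) are equivalent by Theorem \ref{word}. If (1) holds, the attaching maps of $\bX_w$ and $\bX_1$ are homotopic, which gives (3).

To prove that (3) implies (1), we first show that every $5$-morphism of $\bX_1$ has equivalent source and target. The functor $\partial\bD^5\to\bD^5$ is $4$-connective. The $4$-connective functors form the left class of a factorization system \cite{GH}, so the pushout $i:\bX\to\bX_1$ is $4$-connective as well. This means that $j$-morphisms lift along $i$ for $j\leq4$, once a lift of their boundary is given. Hence the boundary of any $5$-morphism of $\bX_1$ lifts to a pair $(y,y')$ of parallel $4$-morphisms of $\bX$. Applying a retraction $\bX_1\to\bX$ gives a $5$-morphism $y\to y'$ in $\bX$. It is invertible, so $i(y)\simeq i(y')$.

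If (3) holds, it follows that the source and target of $\omega$ are equivalent in $\bX_w$. Since $\mG$ has a final object, any two parallel $2$-morphisms of $\Cospan_3(\mG)$ are connected by a $3$-morphism. So the functor $\bX\to\mW$ extends to $\bX_w$. Therefore $\zeta\circ\lambda_w\simeq\zeta$ in $\mW$, and $w\in N$ by Proposition \ref{necessary}.
\end{proof}

\subsection{Finite and linear representations}

\begin{corollary}\label{linear}
There is a word $w$ with $\zeta\circ\lambda_w\not\simeq\zeta$ in $\bX$ and the following property. Let $\phi:\bX\to Y$ be a functor, and let $E$ be the set of equivalence classes of $4$-morphisms of $Y$ parallel to $\phi(\zeta)$. Suppose that $E$ is finite, or that it is a finite dimensional vector space over a field on which precomposition acts linearly. Then $\phi(\zeta\circ\lambda_w)\simeq\phi(\zeta)$.
\end{corollary}

\begin{proof}
Higman \cite{Higman51} constructed an infinite finitely presented group $H$ without nontrivial finite quotients. Embed $H$ in $\Gamma$, and let $w\in F_k$ represent a nontrivial element of $H$. Then $\zeta\circ\lambda_w\not\simeq\zeta$ by Theorem \ref{word}.

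The group $F_k$ acts on $E$ by precomposition with the cells $\phi(\lambda_{w'})$. The normal subgroup $N$ fixes the class of $\phi(\zeta)$, and hence fixes its whole orbit pointwise. So $\Gamma$ acts on this orbit and, in the linear case, on its span. The image of $H$ under this action is either finite, or finitely generated and linear. In the second case it is residually finite by Malcev's theorem \cite{Malcev}. In both cases it is trivial, since $H$ has no nontrivial finite quotients. Thus $w$ fixes the class of $\phi(\zeta)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J.~C. Baez and L. Langford. Higher-dimensional algebra IV: 2-tangles. \emph{Adv. Math.} 180 (2003), 705--764.

\bibitem{BDH} G. Baumslag, E. Dyer and A. Heller. The topology of discrete groups. \emph{J. Pure Appl. Algebra} 16 (1980), 1--47.

\bibitem{Boone} W.~W. Boone. The word problem. \emph{Ann. of Math.} 70 (1959), 207--265.

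\bibitem{Brown} E.~H. Brown, Jr. Finite computability of Postnikov complexes. \emph{Ann. of Math.} 65 (1957), 1--20.

\bibitem{DV1} A. Delpeuch and J. Vicary. Normalization for planar string diagrams and a quadratic equivalence algorithm. \emph{Log. Methods Comput. Sci.} 18 (2022).

\bibitem{DV2} A. Delpeuch and J. Vicary. The word problem for braided monoidal categories is unknot-hard. In \emph{Proceedings of Applied Category Theory 2021}, EPTCS 372 (2022).

\bibitem{FN} E. Fadell and L. Neuwirth. Configuration spaces. \emph{Math. Scand.} 10 (1962), 111--118.

\bibitem{Geiss} T. Gei\ss. The oriented Freudenthal suspension theorem. arXiv:2610.38949.

\bibitem{GHa} D. Gepner and R. Haugseng. Enriched $\infty$-categories via non-symmetric $\infty$-operads. \emph{Adv. Math.} 279 (2015), 575--716.

\bibitem{GH} D. Gepner and H. Heine. Homotopy posets, Postnikov towers, and hypercompletions of $\infty$-categories. arXiv:2603.09903.

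\bibitem{GGP} P. Ghiggini, M. Golla and O. Plamenevskaya. Surface singularities and planar contact structures. \emph{Ann. Inst. Fourier} 70 (2020).

\bibitem{Haugseng} R. Haugseng. Iterated spans and classical topological field theories. \emph{Math. Z.} 289 (2018), 1427--1488.

\bibitem{Heine} H. Heine. Stable homotopy theory of higher categories. arXiv:2605.05195.

\bibitem{Higman51} G. Higman. A finitely generated infinite simple group. \emph{J. London Math. Soc.} 26 (1951), 61--64.

\bibitem{Higman61} G. Higman. Subgroups of finitely presented groups. \emph{Proc. Roy. Soc. Ser. A} 262 (1961), 455--475.

\bibitem{Kamada} S. Kamada. A characterization of groups of closed orientable surfaces in 4-space. \emph{Topology} 33 (1994), 113--122.

\bibitem{LT} E. Liberman and M. Teicher. The Hurwitz equivalence problem is undecidable. Preprint, 2005.

\bibitem{HA} J. Lurie. \emph{Higher Algebra}. 2017.

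\bibitem{Makkai} M. Makkai. The word problem for computads. Preprint, 2005.

\bibitem{Malcev} A.~I. Malcev. On isomorphic matrix representations of infinite groups. \emph{Mat. Sbornik} 8 (1940), 405--422.

\bibitem{NW} A. Nabutovsky and S. Weinberger. Algorithmic unsolvability of the triviality problem for multidimensional knots. \emph{Comment. Math. Helv.} 71 (1996), 426--434.

\bibitem{Novikov} P.~S. Novikov. On the algorithmic unsolvability of the word problem in group theory. \emph{Trudy Mat. Inst. Steklov} 44 (1955).

\bibitem{ORW} V. Ozornova, M. Rovelli and T. Walde. Cores and localizations of $(\infty,\infty)$-categories. arXiv:2603.11005.

\bibitem{Simon} J. Simon. Wirtinger approximations and the knot groups of $F^n$ in $S^{n+2}$. \emph{Pacific J. Math.} 90 (1980), 177--190.

\end{thebibliography}

\end{document}
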